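\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\RM}{\mathrm M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bsl}{\backslash}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}
\title[Finiteness for Shimura curves of bounded gonality]{Finiteness for Shimura curves of bounded gonality via two short elements}
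\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Qiu's theorem that the congruence Fuchsian groups of bounded gonality lie, up to conjugation, in a computable finite list of arithmetic groups with generators and relations. After the usual spectral bound on the covolume, the proof needs only plane hyperbolic geometry and the traces of $2\times2$ matrices. It uses no volume formula, no discriminant bound and no algorithm for quaternion orders or their normalizers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
A congruence Fuchsian group $\Gamma\subset\PSL_2(\BR)$ acts on the upper half-plane $\BH$, and adding the cusps to the quotient gives the Shimura curve $X_\Gamma$. Its gonality is the least degree of a nonconstant map to $\BP^1$. Ogg \cite{Ogg} determined the hyperelliptic curves $X_0(N)$. Long, Maclachlan and Reid \cite{LMR} proved finiteness in genus $0$, with the totally real field and the quaternion algebra allowed to vary. Qiu treated arbitrary gonality and made the finiteness effective.

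Call a Fuchsian group \emph{explicit} if it is given by finitely many generating matrices with real algebraic entries, together with finitely many defining relations.

\begin{thm}[{Qiu \cite[Theorem 2.2.1]{Qiu}}]\label{thm:gn}
Given an integer $d\geq1$, one can compute a finite list of explicit arithmetic Fuchsian groups which contains a conjugate of every congruence group $\Gamma$ such that $X_\Gamma$ has gonality at most $d$. In particular, these $\Gamma$ form finitely many conjugacy classes in $\PSL_2(\BR)$.
\end{thm}

The case $d=2$ gives the statement on hyperelliptic curves, \cite[Theorem 1.2.1]{Qiu}. Our purpose is to simplify the proof of Theorem \ref{thm:gn}, including the computability.

\subsection{}
The proof in \cite{Qiu} has two parts. The first is a short spectral argument that bounds the covolume in terms of the gonality. We keep it, along with its input $\lambda_1\geq3/16$.

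The second part lists the arithmetic groups of bounded covolume. It starts from the finiteness theorem of Takeuchi \cite{Tak2} (see also Borel \cite{Bor}), which rests on Shimizu's volume formula and Odlyzko's discriminant bounds. It then enumerates fields, algebras, maximal orders, subgroups and normalizers in turn. This requires the Hermite--Minkowski theorem, algorithms for ideal classes and Picard groups of orders, the low index subgroup algorithm, and the algorithm of Grunewald and Segal \cite{GS}.

We replace the whole second part, Takeuchi's finiteness theorem included, by four steps.
\begin{enumerate}
\item A group of bounded covolume contains noncommuting hyperbolic elements $a,b$ which move some point a bounded distance.
\item For suitable $k,l\leq6$, the norm of $2-\tr[a^k,b^l]$ bounds the degree of the field. So all traces lie in a known discrete subset of $\BR$.
\item A matrix $\gamma$ is determined by the traces of $\gamma,a\gamma,b\gamma,ab\gamma$. So all our groups can be conjugated into a single known discrete \emph{subset} of $\PSL_2(\BR)$.
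\item The groups of bounded covolume inside such a subset are found by a search, which stops by compactness.
\end{enumerate}
These steps apply equally to groups with cusps or torsion.

\subsection{}
Several of the ideas have earlier sources. The conclusion of (2) is a case of the arithmetic Margulis lemma of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR}, who deduce it from Breuillard's height gap theorem \cite{Bre}. Chen, Hurtado and Lee \cite{CHL} proved the height gap by applying the product formula to words that are close to $1$ in compact groups. Norms of commutator traces also appear in work on two-generator groups, such as \cite{MM}. Our argument follows the same principle, but needs just one commutator and a $7\times7$ Vandermonde determinant.

The arithmetic Margulis lemma was used to bound degrees by Fisher and Hurtado \cite{FH} for reflection groups, and by Belolipetsky, Cosac, D\'oria and Teixeira Paula \cite{BCDT} for semi-arithmetic groups. Closest to our approach is the effective finiteness theorem of Cheetham-West, Lee and Miller \cite{CLM} for closed surface subgroups of arithmetic Kleinian groups. Following Bowditch, Maclachlan and Reid \cite{BMR}, they pass from the degree to a bound on the systole, and then to a generating set with bounded traces. Steps (3) and (4) make both of these estimates unnecessary, and they also produce the relations. Step (1) is the connectedness argument familiar from the Margulis lemma. The compactness in (4) is a discrete form of Chabauty's \cite{Cha}.

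\subsection{}
Section \ref{sec:gn} contains the entire proof of Theorem \ref{thm:gn}. Section \ref{sec:auto} recovers from it Qiu's finiteness theorem for the quaternion algebras of auto-critical curves.

\section{Finiteness of Shimura curves of bounded gonality}\label{sec:gn}

Write $G=\PSL_2(\BR)$, and let $\rho$ be the hyperbolic distance on $\BH$. For a Fuchsian group $\Gamma\subset G$, the covolume $\vol(\Gamma)$ is the area of $\Gamma\bsl\BH$, and $\Gamma$ is a \emph{lattice} if it is finite. We represent elements of $G$ by matrices of determinant $1$, and put $[g,h]=ghg^{-1}h^{-1}$. Computations with real algebraic numbers are understood to be exact.

\subsection{Fuchsian groups}
We recall some elementary facts, for which see \cite{Bea,Kat}. For $z\in\BH$, the displacement $\rho(z,gz)$ is subadditive in $g$ and unchanged by inverting $g$. Moreover,
\begin{equation}\label{eq:trace}
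|\tr g|\leq 2e^{\rho(z,gz)/2}.
\end{equation}
Two nontrivial elements of $G$ commute if and only if they have the same fixed points in $\BH\cup\partial\BH$. In a Fuchsian group, this holds as soon as they share one fixed point.

It follows that noncommuting elements $g,h$ of a Fuchsian group satisfy
\begin{equation}\label{eq:comm}
\tr[g,h]\neq2,\qquad\text{and}\qquad \tr[g,h]>2\ \text{ if $g$ is not hyperbolic}.
\end{equation}
Indeed, conjugate $g$ to $\mathrm{diag}(\lambda,\lambda^{-1})$, to $z\mapsto z\pm1$, or to a rotation matrix of angle $\theta$. For $h=\left(\begin{smallmatrix}p&q\\u&s\end{smallmatrix}\right)$, the number $\tr[g,h]-2$ is then
\[
-(\lambda-\lambda^{-1})^2qu,\qquad u^2,\qquad (p^2+q^2+u^2+s^2-2)\sin^2\theta,
\]
respectively. The last two are nonnegative, and each vanishes only if $h$ fixes a fixed point of $g$.

Let $\Gamma^{(2)}$ be the subgroup of $\Gamma$ generated by squares.

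\begin{lem}\label{lem:pair}
Let $\Gamma$ be a lattice with $\vol(\Gamma)\leq A$, and let $r>0$ satisfy $\cosh r>1+A/\pi$. Then there are $z\in\BH$ and noncommuting hyperbolic elements $a,b\in\Gamma^{(2)}$ which move $z$ by at most $16r$.
\end{lem}

\begin{proof}
For $g\in\Gamma$ with $g^2\neq1$, put $U_g=\{z:\rho(z,gz)<2r\}$. We first show that these open sets cover $\BH$. The open disc of radius $r$ about any $z$ has area $2\pi(\cosh r-1)>2A$. So it contains three distinct points $w,\gamma w,\gamma'w$ of one orbit. Each of $\gamma,\gamma',\gamma'\gamma^{-1}$ carries a point of the disc to another, and hence moves $z$ by less than $2r$. They do not all have order $2$, because a product of two distinct half-turns is hyperbolic.

Suppose that $g$ and $h$ commute whenever $U_g$ meets $U_h$. Then assigning to $z\in U_g$ the fixed point set of $g$ defines a locally constant, hence constant, function on $\BH$. Its value is $\Gamma$-invariant, since $\gamma U_g=U_{\gamma g\gamma^{-1}}$. But a lattice has no finite orbit in $\BH\cup\partial\BH$. So there are noncommuting $g,h$ and a point $z\in U_g\cap U_h$.

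If $g$ and $h$ are hyperbolic, take their squares. Otherwise, say $g$ is not hyperbolic. Then $c=[g,h]$ is hyperbolic by \eqref{eq:comm}. As $g^2\neq1$, the element $g$ preserves no geodesic. Thus $c$ and $g^{-1}cg=hg^{-1}h^{-1}g$ have different axes. Both move $z$ by at most $8r$, and we take their squares.
\end{proof}

\subsection{Quaternion algebras}
Let $F\subset\BR$ be a totally real number field. A quaternion algebra $B$ over $F$ is \emph{almost definite} if $B\otimes_F\BR\simeq\RM_2(\BR)$, while $B\otimes_{F,\sigma}\BR$ is Hamilton's algebra for each embedding $\sigma\neq\id$. A Fuchsian group is \emph{arithmetic} if it is commensurable with the image in $G$ of the norm one group $\cO^1$ of an order $\cO$ in such an algebra $B\subset\RM_2(\BR)$. Arithmetic groups are lattices.

We use the standard description of arithmeticity by traces (\cite{Tak1}, \cite[\S8.3]{MR}). For any lattice $\Gamma$, put $F=\BQ(\tr\Gamma^{(2)})$. The $F$-span $B$ of the matrices of $\Gamma^{(2)}$ is a quaternion algebra over $F$. The group $\Gamma$ is arithmetic if and only if $F$ is a totally real number field, $B$ is almost definite, and $\tr\Gamma^{(2)}\subset\cO_F$. In that case $(F,B)$ is the pair in the definition.

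\begin{lem}\label{lem:decide}
One can decide whether an explicit lattice is arithmetic, and if so compute $F$ and $B$.
\end{lem}

\begin{proof}
This is the usual test from \cite[\S\S3.5--3.6]{MR}. As $\Gamma^{(2)}$ is the kernel of $\Gamma\to\Gamma^{\mathrm{ab}}\otimes\BZ/2$, Schreier's lemma gives generators $g_1,\dots,g_s$ for it. Its traces are integer polynomials in the finitely many numbers $\tr(g_{i_1}\cdots g_{i_k})$ with $i_1<\dots<i_k$. These give $F$ and decide integrality. Now search for noncommuting hyperbolic $a,b\in\Gamma^{(2)}$. Then $B$ has Hilbert symbol $(\tr^2a-4,\ \tr[a,b]-2)$, and it remains to check that both entries are negative at all $\sigma\neq\id$.
\end{proof}

The next lemma replaces the volume formula and the discriminant bounds.

\begin{lem}\label{lem:degree}
Let $\Gamma$ be arithmetic and $n=[F:\BQ]$. If noncommuting hyperbolic elements $a,b\in\Gamma^{(2)}$ move a common point by at most $L$, then $n\leq17+135L$.
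\end{lem}

\begin{proof}
For a unit Hamilton quaternion $x$ with imaginary part $x'\in\BR^3$, put $\beta(x)=4|x'|^2$. For two unit quaternions,
\begin{equation}\label{eq:cross}
0\leq 2-\tr[x,y]=|xy-yx|^2=4|x'\times y'|^2\leq\tfrac14\beta(x)\beta(y).
\end{equation}
If $x$ has real part $\cos\theta$ and $\mu=e^{2i\theta}$, then $\beta(x^k)=|\mu^k-1|^2$. Hadamard's inequality for the Vandermonde determinant of $1,\mu,\dots,\mu^6$ gives
\begin{equation}\label{eq:vdm}
\prod_{k=1}^6\beta(x^k)^{7-k}=\prod_{0\leq j<j'\leq6}|\mu^{j'}-\mu^j|^2\leq7^7.
\end{equation}

For $\sigma\neq\id$, the images $a_\sigma,b_\sigma$ of $a,b$ in $B\otimes_{F,\sigma}\BR$ are unit quaternions. Multiply the inequalities \eqref{eq:vdm} for $x=a_\sigma$ over all $\sigma\neq\id$. The exponents $7-k$ add up to $21$, so some $k\in\{1,\dots,6\}$ satisfies
\[
\prod_{\sigma\neq\id}\beta(a_\sigma^k)\leq7^{(n-1)/3}.
\]
Choose $l$ for $b$ in the same way, and put $\kappa=2-\tr[a^k,b^l]\in\cO_F$. By \eqref{eq:comm}, $\kappa\neq0$. The commutator is a word of length at most $24$ in $a,b$, so $|\kappa|\leq4e^{12L}$ by \eqref{eq:trace}. Applying \eqref{eq:cross} at the other embeddings, we get
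\[
1\leq|\mathrm N_{F/\BQ}(\kappa)|\leq4e^{12L}\Bigl(\frac{7^{2/3}}4\Bigr)^{n-1}
=4e^{12L}\Bigl(\frac{49}{64}\Bigr)^{(n-1)/3}.
\]
Taking logarithms proves the lemma.
\end{proof}

Call a subset $D\subset G$ \emph{computably discrete} if its elements have algebraic entries and, for each integer $R$, those with entries in $[-R,R]$ form a finite set computable from $R$.

\begin{prop}\label{prop:D}
From a positive integer $A$, one can construct a computably discrete set $D\subset G$ which contains a conjugate of every arithmetic group $\Gamma$ with $\vol(\Gamma)\leq A$.
\end{prop}

\begin{proof}
Take a positive integer $r$ with $\cosh r>1+A/\pi$, and put $L=16r$. Let $T$ be the set of real $t$ such that $t^2$ is an algebraic integer of degree at most $17+135L$ whose other conjugates lie in $[0,4]$. A bound on $|t|$ bounds the coefficients of the minimal polynomial of $t^2$. So each $T\cap[-R,R]$ is finite and computable.

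Let $\Gamma$ be as in the statement, and take $a,b$ from Lemma \ref{lem:pair}. For $\gamma\in\Gamma$ we have $\tr^2\gamma=2+\tr(\gamma^2)\in\cO_F$, and $\gamma^2$ becomes a unit quaternion at each $\sigma\neq\id$. By Lemma \ref{lem:degree}, all traces of $\Gamma$ therefore lie in $T$.

Since $a,b$ have no common fixed point, after conjugating $\Gamma$ in $G$ we may write
\[
a=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
b=\begin{pmatrix}p&q\\u&s\end{pmatrix},\qquad \lambda>1,\quad q=\pm1,\quad u\neq0.
\]
For any matrix $x$, the numbers $\tr x$ and $\tr ax$ determine the diagonal of $x$. As $qu=ps-1$, the pair $(a,b)$ is determined by $q$ and by $\tr a,\tr b,\tr ab$. These traces lie in $T$ and have absolute value at most $2\cdot3^L$ by \eqref{eq:trace}. So $(a,b)$ belongs to a finite set of pairs of the displayed form, with algebraic entries, which is computable from $A$.

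For each pair in this set, consider the linear map
\[
\Phi:\RM_2(\BR)\to\BR^4,\qquad x\mapsto(\tr x,\ \tr ax,\ \tr bx,\ \tr abx).
\]
It is invertible: $\Phi(x)$ determines the diagonals of $x$ and $bx$, and these determine $x$ because $qu\neq0$. Since $\Phi$ has algebraic coefficients, the matrices of determinant $1$ in $\Phi^{-1}(T^4)$ form a computably discrete subset of $G$. Let $D$ be the union of these finitely many subsets.
\end{proof}

\subsection{Dirichlet polygons}
Given a base point $o\in\BH$ and a subset $S\subset G$, put
\[
P(S)=\{z\in\BH:\rho(z,o)\leq\rho(z,so)\text{ for all }s\in S\}.
\]
Call a finite set $S$ a \emph{Poincar\'e set} if $P(S)$ is a polygon of finite area, $S$ is the set of transformations in a side pairing of $P(S)$, and the cycle conditions hold. That is, each cycle of vertices in $\BH$ has angle sum $2\pi/e$ for some positive integer $e$, and each cycle of ideal vertices has a parabolic cycle transformation. As usual, a side paired with itself by a half-turn is cut in two at the fixed point.

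We need two classical results; see \cite{Mas} and \cite[Chapters 9--10]{Bea}.

\begin{thm}[Poincar\'e, Siegel]\label{thm:PS}
\textup{(1)} A Poincar\'e set $S$ generates a lattice with fundamental polygon $P(S)$. The pairing and cycle relations are defining relations for it.

\textup{(2)} Let $\Gamma$ be a Fuchsian group in which $o$ has trivial stabilizer. Then $P(\Gamma)$ has area $\vol(\Gamma)$. If this is finite, the side pairings of $P(\Gamma)$ form a Poincar\'e set generating $\Gamma$.
\end{thm}

If a Poincar\'e set and the base point are algebraic, then a finite computation confirms that it is a Poincar\'e set and gives the relations. Indeed, the sides and vertices are algebraic. A cycle with transformation $c$ and angle sum $\theta$ has $\theta=2\pi/e$ exactly when $c^e=1$ and $e\theta<3\pi$.

\begin{prop}\label{prop:search}
Given a computably discrete set $D$ and a positive integer $A$, one can compute a finite list of explicit lattices which includes every group $\Gamma\subset D$ with $\vol(\Gamma)\leq A$.
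\end{prop}

\begin{proof}
The elements of $D$ with a fixed point in a given compact disc have bounded entries. So we can find a point $o\in\BH\cap\BQ(i)$ fixed by no nontrivial element of $D$. For an integer $m\geq2$, let $\Delta_m$ be the disc of radius $\log m$ about $o$, and put
\[
D_m=\{\gamma\in D:\rho(o,\gamma o)\leq2\log m\},\qquad v_m(S)=\area(P(S)\cap\Delta_m).
\]
The set $D_m$ is finite and computable. By the triangle inequality, an element of $D$ outside $D_m$ imposes no condition on points of $\Delta_m$. Thus
\begin{equation}\label{eq:local}
v_m(S)=v_m(S\cap D_m)\qquad\text{for all }S\subset D.
\end{equation}
Any group $\Gamma\subset D$ is discrete, and $v_m(\Gamma)$ increases to $\vol(\Gamma)$.

Say that $S\subset D_m$ is \emph{settled at level $m$} if one of the following holds:
\begin{itemize}
\item[(a)] $1\notin S$, or some $s,t\in S$ have $st^{-1}\notin S$ and $\rho(o,st^{-1}o)\leq2\log m$;
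\item[(b)] $v_m(S)>A$;
\item[(c)] $S$ contains a Poincar\'e set $S'$ with $\vol(\langle S'\rangle)<2v_m(S)$.
\end{itemize}

Claim: for some $m$, every subset of $D_m$ is settled at level $m$. Otherwise, choose an unsettled $S_m\subset D_m$ for each $m$. Pass to a diagonal subsequence along which $S_m\cap D_k$ is eventually constant for each $k$. Let $\Gamma$ be the set of elements that eventually lie in $S_m$. Since (a) fails for each $S_m$, the set $\Gamma$ is a group. Since (b) fails, \eqref{eq:local} gives, for fixed $k$ and large $m$,
\[
v_k(\Gamma)=v_k(S_m)\leq v_m(S_m)\leq A.
\]
So $\Gamma$ is a lattice, generated by a Poincar\'e set $S'$ by Theorem \ref{thm:PS}. Choose $k$ with $\vol(\Gamma)<2v_k(\Gamma)$. For large $m$, we have $S'\subset S_m$ and $\vol(\Gamma)<2v_m(S_m)$. Then (c) holds, a contradiction. This proves the claim.

Each of (a), (b), (c), when true, is confirmed by a finite computation. Here $v_m(S)$ is approximated from below by inscribed polygons, and $\vol(\langle S'\rangle)$ is given by Gauss--Bonnet. Run these tests in parallel for all $m$ and all $S\subset D_m$. By the claim, there comes a time when, for some $m$, each $S\subset D_m$ has passed a test. Stop, and output the explicit lattices $\langle S'\rangle$ found in the successful tests (c).

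Finally, let $\Gamma\subset D$ be a group with $\vol(\Gamma)\leq A$, and let $S=\Gamma\cap D_m$ for this $m$. Neither (a) nor (b) holds for $S$. So some lattice $\Lambda$ in the output satisfies $\Lambda\subset\Gamma$ and
\[
[\Gamma:\Lambda]\vol(\Gamma)=\vol(\Lambda)<2v_m(S)\leq2\vol(\Gamma).
\]
Hence $\Gamma=\Lambda$.
\end{proof}

\subsection{Shimura curves over $\BC$}
We first combine the preceding results.

\begin{thm}\label{thm:vol}
Given a positive integer $A$, one can compute a finite list of explicit arithmetic Fuchsian groups which contains a conjugate of every arithmetic group of covolume at most $A$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:search} to the set $D$ of Proposition \ref{prop:D}. Remove the nonarithmetic groups by Lemma \ref{lem:decide}.
\end{proof}

An arithmetic group is a \emph{congruence} group if it contains the image of $\cO^1\cap(1+N\cO)$ for some order $\cO\subset B$ and some integer $N\geq1$. The definition in \cite{Qiu} is the case $N=1$. We use two standard analytic facts.

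The first is the bound $\lambda_1\geq3/16$ of Selberg and Gelbart--Jacquet \cite{Sel,GJ}, transferred to $B$ by the Jacquet--Langlands correspondence (see \cite{Vig}). It says that for every congruence group $\Gamma$,
\begin{equation}\label{eq:gap}
\frac3{16}\int_{\Gamma\bsl\BH}\varphi^2\leq\int_{\Gamma\bsl\BH}|\nabla\varphi|^2
\end{equation}
for all smooth real $\varphi\in L^2(\Gamma\bsl\BH)$ of mean zero.

The second is Hersch's lemma \cite{Her}: a nonzero finite measure without atoms on the unit sphere $S^2\subset\BR^3$ can be moved by a M\"obius transformation so that its center of mass is $0$.

\begin{proof}[Proof of Theorem \ref{thm:gn}]
We bound the covolume by the argument of Yang--Yau \cite{YY} and Li--Yau \cite{LY}, as in \cite{Abr,Qiu}. Let $f:X_\Gamma\to\BP^1=S^2$ be nonconstant of degree at most $d$. Apply Hersch's lemma to the push-forward of the hyperbolic area. We may then assume that the three coordinates $f_1,f_2,f_3$ of $f$ have mean zero.

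The coordinate functions on $S^2$ have total Dirichlet integral $8\pi$. By conformal invariance, the $f_j$ have total Dirichlet integral $8\pi\deg f$. Since $\sum f_j^2=1$, summing \eqref{eq:gap} gives
\[
\tfrac3{16}\vol(\Gamma)\leq8\pi d.
\]
Thus $\vol(\Gamma)\leq135d$, and Theorem \ref{thm:vol} applies.
\end{proof}

\begin{rmk}
(1) The congruence hypothesis enters only through \eqref{eq:gap}.

(2) As in \cite{Qiu}, the list may contain groups that are not congruence or that have larger gonality. We make no claim that the search is practical.
\end{rmk}

\section{Finiteness of quaternion algebras with auto-critical curves}\label{sec:auto}

In this section we recover \cite[Theorem 1.3.2]{Qiu} from the case $d=1$ of Theorem \ref{thm:gn}. The reduction to genus $0$ is Qiu's, and we include it for completeness.

\subsection{Auto-critical curves}
Let $B$ be almost definite over $F$, and let $\BA_f$ be the finite adeles of $F$. An open subgroup $K\subset B^\times(\BA_f)$, compact modulo the center, defines a possibly disconnected Shimura curve $X_K$. Its space of holomorphic $1$-forms is $\bigoplus\Pi^K$, where $\Pi$ runs over the finite parts of the cuspidal automorphic representations of $B^\times$ of weight $2$. The curve is \emph{auto-critical} if $\Pi_1\otimes\Pi_2\otimes\Pi_3$ has no nonzero invariant linear form whenever all $\Pi_i^K\neq0$.

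We use the following results of Prasad \cite{Pra} for an irreducible admissible infinite-dimensional representation $V$ of $\PGL_2(F_v)$. If $V$ is an unramified principal series, then $V^{\otimes3}$ has an invariant form which is nonzero on the spherical vector. If $V$ is a discrete series, then $V^{\otimes3}$ has a nonzero invariant form exactly when the tensor cube of its Jacquet--Langlands transfer has none.

\begin{cor}
One can compute a finite list of pairs $(F,B)$ which contains, up to isomorphism, every pair admitting an auto-critical Shimura curve.
\end{cor}

\begin{proof}
Let $X_K$ be auto-critical. This property persists when $K$ is enlarged. So we may assume that $K$ contains the center and is a restricted product of groups $K_v$ of the following kind. At a ramified place, $K_v=B_v^\times$. At a split place, $K_v$ is the stabilizer of a vertex or of an unoriented edge of the Bruhat--Tits tree.

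Suppose $\Pi^K\neq0$. At a ramified place, $\Pi_v$ is trivial. At a split place, it has an Iwahori-fixed vector. So it is an unramified principal series, or the Steinberg representation twisted by an unramified character $\chi$ with $\chi^2=1$. In the latter case $K_v$ is an edge stabilizer. Its Atkin--Lehner element acts on the Iwahori-fixed line by $-\chi(\varpi_v)$, where $\varpi_v$ is a uniformizer. Hence $\chi\neq1$, and the transfer $\chi\circ\mathrm{nrd}$ has nontrivial cube.

By Prasad's results, each $\Pi_v^{\otimes3}$ has a nonzero invariant form, and these multiply to one on $\Pi^{\otimes3}$. This is a contradiction. So the components of $X_K$ have genus $0$, and $B$ is the algebra of a congruence group of gonality $1$. Apply Lemma \ref{lem:decide} to the list of Theorem \ref{thm:gn} for $d=1$.
\end{proof}

\end{document}
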